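\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\so}{\textsc{Steiner Orientation}\xspace}
\newcommand{\gap}{\textsc{Gap}\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}

\title{Parameterized inapproximability for Steiner Orientation\\ by One-Step Gap Amplification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of $k$-\so consists of a mixed graph and $k$ terminal pairs. One has to direct the undirected edges so that as many sinks as possible become reachable from their sources. W{\l}odarczyk proved that approximation within a factor of $(\log k)^{o(1)}$ is W[1]-hard. His proof runs many rounds of a gap amplifying self-reduction and sparsifies each round by sampling.

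We give a proof with a single round. It puts a copy of the input at every point of a three-dimensional grid and threads the new terminal pairs along straight lines. The analysis consists of one sum of squares and one union bound, and it yields the larger gap $k^{1/12}$. The same argument in a higher dimension gives the gap $k^{1/2-\eps}$.
\end{abstract}

\section{Introduction}

When a problem is W[1]-hard, one may still hope to approximate it in time $f(k)\cdot |I|^{\Oh(1)}$. The usual way to rule this out is to prove hardness of a \emph{gap problem}, in which the optimum is promised to be either very large or very small. If the only assumption is FPT $\ne$ W[1], then the reduction starts from an exact problem and has to create the gap itself.

W{\l}odarczyk~\cite{wlodarczyk} showed that for \so this can be done by a self-reduction, which raises the gap a little at a time. Our contribution is a shorter self-reduction that creates the whole gap at once.

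\paragraph{Steiner Orientation}
Deciding whether all terminal pairs can be satisfied is NP-complete~\cite{arkin}. It can be done in time $n^{\Oh(k)}$ on $n$-vertex graphs~\cite{cygan}, and it is W[1]-hard with respect to the number $k$ of pairs~\cite{pilipczuk}, even on planar graphs~\cite{chitnis}. For the maximization version, Gamzu and Medina~\cite{gamzu} gave a polynomial-time $\Oh((nk)^{1/3})$-approximation.

The main theorem of~\cite{wlodarczyk} excludes FPT approximation with factor $(\log k)^{o(1)}$. We know of no proof other than the original one, which is also discussed in the survey~\cite{survey}. To reach a gap $q$, it builds $2kq^k$ layers recursively. For each layer it estimates the expected drop of the optimum, and then applies Hoeffding's inequality to find a small sample of connections that preserves this drop. The final instance has $2^{q^{\Oh(k)}}$ terminal pairs. Our proof needs no recursion, no estimate of progress per layer, and no concentration inequality. It produces $(4k^2q)^6$ pairs.

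\paragraph{Related work}
We take from~\cite{wlodarczyk} the idea of chaining copies of the input by directed edges between randomly chosen terminals, and of derandomizing this choice by exhaustive search. The pattern in which we chain the copies is also known. Layered graphs whose paths are unique by convexity go back to Behrend's construction~\cite{behrend}. They were developed by Hesse~\cite{hesse} and by Coppersmith and Elkin~\cite{coppersmith}; see also~\cite{huang}. Replacing the vertices of such a graph by copies of another graph is the \emph{obstacle product} used in lower bounds for spanners~\cite{abboud,bodwin}. What we add is the observation that this product, wired independently at random, amplifies the gap in one step.

H\"orsch, Piecyk, and Szil\'agyi~\cite{horsch} have recently studied the problem together with its all-pairs variant, and their results include an inapproximability theorem. We have seen only excerpts of that work, so we do not compare our bounds with theirs.

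\section{Overview of the results}

In $\alpha$-\gap $k$-\so one has to tell the instances in which some orientation satisfies all $k$ pairs from those in which every orientation satisfies at most $k/\alpha(k)$ pairs. The first sentence below is the main theorem of~\cite{wlodarczyk}.

\begin{theorem}\label{thm:main}
Let $\alpha(k)=(\log k)^{\beta(k)}$, where $\beta$ is computable, non-increasing, and tends to $0$. Then $\alpha$-\gap $k$-\so is \emph{W[1]}-hard. More generally, this holds for every function $\alpha$ with $0<\alpha(k)\le k^{1/12}$ for all sufficiently large $k$.
\end{theorem}

The exponent $1/12$ comes from choosing the parameters for ease of checking. A different choice gives two further bounds.

\begin{theorem}\label{thm:sqrt}
For every $\eps\in(0,\frac12)$, the problem $k^{1/2-\eps}$-\gap $k$-\so is \emph{W[1]}-hard.
\end{theorem}

\begin{theorem}\label{thm:poly}
Let $\eps\in(0,1)$ and assume \emph{NP} $\not\subseteq$ \emph{co-RP}. Then no polynomial-time algorithm, given an instance with $n$ vertices and $k$ distinct pairs, can tell whether all pairs can be satisfied or at most $k/n^{1-\eps}$ of them can.
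\end{theorem}

Distinct pairs number at most $n^2$, so the algorithm of~\cite{gamzu} has ratio $\Oh(n)$, and the exponent in Theorem~\ref{thm:poly} is optimal.

\paragraph{Organization of the paper}
Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:technique} explains the idea informally. Section~\ref{sec:so} contains the entire proof of Theorem~\ref{thm:main}. Section~\ref{sec:higher} is needed only for Theorems~\ref{thm:sqrt} and~\ref{thm:poly}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Fixed parameter tractability}
A parameterized reduction maps an instance $I$ with parameter $k$ to an instance with parameter at most $f(k)$, in time $f(k)\cdot|I|^{\Oh(1)}$, for a computable function $f$. A gap problem is W[1]-hard if such a reduction sends the YES-instances of some W[1]-hard problem to the first case of the promise and its NO-instances to the second.

\paragraph{Problem definitions}
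We write $[m]=\{1,\dots,m\}$. A \emph{mixed graph} has both directed and undirected edges, and an \emph{orientation} gives a direction to every undirected edge. An instance $(G,\T)$ of $k$-\so is a mixed graph $G$ with a list $\T=((s_1,t_1),\dots,(s_k,t_k))$ of pairs of vertices, where $k\ge1$. As in~\cite{wlodarczyk}, a vertex may occur in several pairs. An orientation \emph{satisfies} the $j$-th pair if it contains a directed path from $s_j$ to $t_j$. Let $S(G,\T)$ be the largest number of pairs satisfied by one orientation.

The only external results in our proofs concern the exact problem. The first is also the starting point of~\cite{wlodarczyk}, and the second is used only for Theorem~\ref{thm:poly}.

\begin{fact}\label{fact:exact}
Deciding whether $S(G,\T)=k$ is \emph{W[1]}-hard when parameterized by $k$~\cite{pilipczuk}. It is also \emph{NP}-hard~\cite{arkin}.
\end{fact}

\section{The gap amplification technique}\label{sec:technique}

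Suppose that $S(G,\T)<k$ and take many copies of $G$. However they are oriented, each copy has a broken pair. Let a new terminal pair travel through $m$ of the copies, and make it use a random pair of $\T$ in each of them. If the broken pairs were fixed in advance, it would survive with probability at most $(1-1/k)^m$.

Two things can go wrong. First, a path might leave its intended route and rejoin it later. To prevent this, we place the copies at grid points and use straight lines with directions $(1,u,u^2)$ as routes. None of these directions is an average of the others, so a path that deviates can never return.

Second, the orientation is chosen after the random wiring. However, all we need to know about it is one broken pair per copy, so there are only $k$ choices per copy to consider. Our grid has about as many lines as points, and every line makes $m$ random choices. For $m$ large enough, a union bound therefore covers all orientations.

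\section{Inapproximability of \so}\label{sec:so}

We state the self-reduction, derive the theorem from it, and then give the construction.

\begin{lemma}\label{lem:main}
Given an instance $(G,\T)$ with $k$ pairs and an integer $q\ge1$, one can construct an instance $(H,\T_H)$ with $K=(4k^2q)^6$ pairs such that:
\begin{enumerate}
\itemsep0em
\item if $S(G,\T)=k$, then $S(H,\T_H)=K$ (Completeness),
\item if $S(G,\T)<k$, then $S(H,\T_H)<K/q$ (Soundness).
\end{enumerate}
The construction is deterministic and takes time $f(k,q)\cdot|G|^{\Oh(1)}$ for a computable function $f$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\beta(k)\to0$, then $(\log k)^{\beta(k)}\le\log k\le k^{1/12}$ for large $k$, so it suffices to prove the general statement. Fix an integer $k_\alpha$ such that $\alpha(K)\le K^{1/12}$ for all $K\ge k_\alpha$. We reduce from the exact problem (Fact~\ref{fact:exact}) by applying Lemma~\ref{lem:main} with $q=\max(4k^2,k_\alpha)$. Then $k_\alpha\le K\le q^{12}$, so $\alpha(K)\le q$ and $K/q\le K/\alpha(K)$. Both $q$ and $K$ are computable functions of $k$, hence this is a parameterized reduction.
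\end{proof}

\subsection{The gap amplifying step}

Let $m=4k^2q$, so that $K=m^6$. The set of \emph{points} is
\[
Z=[m]\times[2m^2]\times[2m^3].
\]
Every triple $(a,b,u)\in[m^2]\times[m^3]\times[m]$ defines a \emph{line}, which is the sequence of points
\[
z_i=(i,\;a+iu,\;b+iu^2),\qquad i=1,\dots,m.
\]
There are $4K$ points and $K$ lines. A \emph{step} is an ordered pair $(z_i,z_{i+1})$ of consecutive points of a line. A step determines $u$, and then $a$ and $b$, so it belongs to exactly one line.

\begin{lemma}\label{lem:unique}
The only sequence of steps leading from the first point of a line to its last point is the line itself.
\end{lemma}
\begin{proof}
Let the line be defined by $(a,b,u)$. Every step adds a vector of the form $(1,w,w^2)$. By the first coordinate, the sequence has $m-1$ steps; let them add $(1,w_i,w_i^2)$ for $i\in[m-1]$. The other two coordinates give $\sum_i w_i=(m-1)u$ and $\sum_i w_i^2=(m-1)u^2$. Therefore
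\[
\sum_i (w_i-u)^2=\sum_i w_i^2-2u\sum_i w_i+(m-1)u^2=0,
\]
and so $w_i=u$ for all $i$.
\end{proof}

A \emph{labeling} assigns a label $c(\lambda,z)\in[k]$ to every line $\lambda$ and every point $z$ of $\lambda$. We say that $\lambda$ \emph{avoids} a function $g\colon Z\to[k]$ if $c(\lambda,z)\ne g(z)$ for all points $z$ of $\lambda$.

\begin{lemma}\label{lem:label}
There is a labeling under which every $g\colon Z\to[k]$ is avoided by fewer than $K/q$ lines.
\end{lemma}
\begin{proof}
Choose all labels independently and uniformly. Fix a function $g$ and a set of $K/q$ lines (note that $q$ divides $K$). These lines carry $mK/q=4k^2K$ labels, so they all avoid $g$ with probability
\[
(1-1/k)^{4k^2K}\le e^{-4kK}.
\]
Since $k\le e^{k-1}$, the number of ways to choose $g$ and the set of lines is at most $k^{4K}\cdot2^K\le e^{4kK-3K}$. By the union bound, the labeling fails with probability at most $e^{-3K}<1$.
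\end{proof}

\paragraph{Building the instance}
Find a labeling as in Lemma~\ref{lem:label} by testing all labelings against all functions $g$. The time for this depends only on $k$ and $q$. For every point $z\in Z$ take a separate copy $G_z$ of $G$, and denote its terminals by $s_j^z$ and $t_j^z$. For every line $\lambda=(z_1,\dots,z_m)$, writing $c_i=c(\lambda,z_i)$, add
\begin{itemize}
\itemsep0em
\item a directed edge from $t_{c_i}^{z_i}$ to $s_{c_{i+1}}^{z_{i+1}}$, called a \emph{link}, for each $i\in[m-1]$,
\item the terminal pair $\bigl(s_{c_1}^{z_1},\,t_{c_m}^{z_m}\bigr)$.
\end{itemize}
This is the instance $(H,\T_H)$.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
The number of pairs and the running time are as claimed.

For completeness, give every copy an orientation that satisfies all of $\T$. For a line $\lambda$ as above, each copy $G_{z_i}$ contains a path from $s_{c_i}^{z_i}$ to $t_{c_i}^{z_i}$. The links of $\lambda$ join these paths into one that satisfies the pair of $\lambda$.

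For soundness, let $S(G,\T)<k$ and fix any orientation of $H$. For every point $z$ choose an index $g(z)\in[k]$ of a pair that is not satisfied inside $G_z$. Suppose that a directed path $P$ satisfies the pair of a line $\lambda$. The path can change copies only through links, and its links form a sequence of steps from $z_1$ to $z_m$. By Lemma~\ref{lem:unique} these are the steps of $\lambda$. Each step belongs to one line, so the links used by $P$ are exactly the links of $\lambda$. Hence, for every $i\in[m]$, the part of $P$ inside $G_{z_i}$ leads from $s_{c_i}^{z_i}$ to $t_{c_i}^{z_i}$, which implies $c_i\ne g(z_i)$. Thus $\lambda$ avoids $g$, and by Lemma~\ref{lem:label} there are fewer than $K/q$ such lines.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Larger gaps from higher dimensions}\label{sec:higher}

The gap grows when more lines pass through each point. To achieve this, we replace the number $u$ by a vector. In this section $d$ is a constant, and asymptotic notation may hide a dependence on it.

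\begin{lemma}\label{lem:higher}
For every integer $d\ge1$ there is $m_0\ge2$ with the following property. Let $(G,\T)$ be an instance with $k$ pairs, let $m\ge\max(k^2,m_0)$ be an integer, and put
\[
r=m^{d+2},\qquad N=2^{d+1}d\,r^{d+3},\qquad K=d\,m^{d+1}r^{2d+2}.
\]
One can construct an instance $(H,\T_H)$ with $N\cdot|V(G)|$ vertices and $K$ distinct pairs such that:
\begin{enumerate}
\itemsep0em
\item if $S(G,\T)=k$, then $S(H,\T_H)=K$ always (Completeness),
\item if $S(G,\T)<k$, then $S(H,\T_H)<N$ with probability at least $\frac12$ (Soundness).
\end{enumerate}
The construction is randomized and takes time polynomial in $m$ and $|G|$. It can be made deterministic in time $f(m)\cdot|G|^{\Oh(1)}$ for a computable function $f$.
\end{lemma}
\begin{proof}
Take the points $Z=[m]\times[2mr]^d\times[2dmr^2]$. For every $(a,b,u)\in[mr]^d\times[dmr^2]\times[r]^d$ take the line
\[
z_i=(i,\;a+iu,\;b+i\|u\|^2),\qquad i=1,\dots,m,
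\]
where $\|\cdot\|$ is the Euclidean norm. There are $N$ points and $K$ lines, and any two points of a line determine it. Lemma~\ref{lem:unique} remains true, because now
\[
\sum_i\|w_i-u\|^2=\sum_i\|w_i\|^2-2\Bigl\langle u,\sum_i w_i\Bigr\rangle+(m-1)\|u\|^2=0.
\]
Choose the labels independently and uniformly. The probability that some $g\colon Z\to[k]$ is avoided by $N$ lines is at most
\[
k^N\cdot K^N\cdot(1-1/k)^{mN}\le\bigl(kKe^{-m/k}\bigr)^N\le\bigl(\sqrt m\,K\,e^{-\sqrt m}\bigr)^N .
\]
As $K$ is a fixed polynomial in $m$, this is at most $\frac12$ once $m_0$ is large enough.

Build $(H,\T_H)$ from these points, lines, and labels as before. The pairs are distinct, since the endpoints of a line determine it. The proof of Lemma~\ref{lem:main} applies unchanged. It gives completeness for every labeling, and for $S(G,\T)<k$ it shows that the lines satisfied by any one orientation all avoid a common function $g$. This gives soundness. For the deterministic version, find the labeling by exhaustive search.
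\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
Fix $d$ with $\frac1{d+1}<\eps$. Since $K\ge r^{2d+2}$, we have
\[
N=\Oh\bigl(K^{(d+3)/(2d+2)}\bigr)=\Oh\bigl(K^{1/2+1/(d+1)}\bigr).
\]
Hence there is a constant $m_1\ge m_0$ such that $N\le K^{1/2+\eps}=K/K^{1/2-\eps}$ whenever $m\ge m_1$. The deterministic version of Lemma~\ref{lem:higher} with $m=\max(k^2,m_1)$ is the required reduction from the exact problem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $(G,\T)$ be an instance of the exact problem. By adding pairs that consist of two new vertices joined by a directed edge, we may assume that $k$ is a power of two, so that labels can be drawn with fair coins.

Fix $d$ with $d-1>(1-\eps)(d+4)$. For $m\ge|V(G)|$, the graph $H$ has $n\le Nm=\Oh(r^{d+4})$ vertices, while $K/N=\Omega(r^{d-1})$. Hence there is a constant $m_1\ge m_0$ such that $N\le K/n^{1-\eps}$ if in addition $m\ge m_1$. Apply the randomized version of Lemma~\ref{lem:higher} with $m=\max(k^2,|V(G)|,m_1)$, and run the assumed algorithm on the result. This takes polynomial time, always accepts YES-instances, and rejects NO-instances with probability at least $\frac12$. By Fact~\ref{fact:exact}, we get NP $\subseteq$ co-RP.
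\end{proof}

\section{Final remarks and open problems}

For FPT algorithms, we do not know where the best possible factor lies between $k^{1/2-\eps}$ and the trivial $k$. A polynomial-time deterministic construction of the labeling in Lemma~\ref{lem:higher} would weaken the assumption of Theorem~\ref{thm:poly} to P $\ne$ NP. Finally, our reduction does not preserve planarity, so it leaves open the question from~\cite{chitnis,wlodarczyk} about approximation on planar graphs.

\end{document}
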